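\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}^-}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Polar sets and Wiener tests]{Polar sets and Wiener tests for fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fully nonlinear equation; Polar set; Capacity; Thin set; Wiener criterion; Pucci operator}
\subjclass[2020]{31C45, 35J60, 35D40, 31B15}

\begin{abstract}
This paper determines the uniformly elliptic, positively homogeneous equations $F(D^2u)=0$ whose exceptional sets are stable under unions. Whenever nonempty polar sets exist, we show that the union of two polar sets is always polar if and only if the cone $\{F\le 0\}$ is convex. The same condition characterizes subadditivity of the capacity, even up to a constant, and stability of thinness under unions. We then prove that, unless all boundary points are regular, boundary regularity is described by a Wiener test built from subadditive set functions if and only if the equation is linear. In particular, there is no such test for Pucci's equations, in any dimension $d\ge2$ and for any ellipticity ratio larger than one. The proofs turn a single failure of convexity into a gain for three periodic functions, and repeat this gain on thinner and thinner slabs.
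\end{abstract}

\maketitle

\section{Introduction}

We study whether the exceptional sets of a fully nonlinear elliptic equation $F(D^2u)=0$ are stable under unions. For the Laplacian, potential theory starts from this property. Capacity is subadditive, the polar sets form a $\sigma$-ideal, and the sets which are thin at a point form an ideal. This is why one can speak of properties holding quasi-everywhere, and of fine limits. Wiener's test \cite{Wiener} expresses boundary regularity through the same capacity. The classical proofs of these stability properties consist in adding superharmonic functions.

The theory has since been extended far beyond the Laplacian. In Littman--Stampacchia--Weinberger \cite{LSW} Wiener's test was proved for linear equations in divergence form. For the $p$-Laplacian, sufficiency is due to Maz'ya \cite{Mazya} and necessity for all $p$ to Kilpel\"ainen--Mal\'y \cite{KM}. Hessian equations were treated in Labutin \cite{Lab02}, and for nonlocal nonlinear equations we refer to Bj\"orn--Bj\"orn--Kim \cite{BBK}. The $p$-Laplacian shows that one need not be able to add supersolutions: sums of $p$-superharmonic functions are in general not $p$-superharmonic, and yet the polar sets are the null sets of a subadditive capacity, see \cite{HKM}. On the other hand, Llorente--Manfredi--Wu \cite{LMW} showed, building on Wolff \cite{Wolff}, that the null sets of $p$-harmonic measure on the boundary of a half-plane are not stable under unions if $p\ne2$.

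Less is known for uniformly elliptic equations in nondivergence form. Miller \cite{Miller} observed that their regular points depend on the operator, and Bauman \cite{Bauman} gave a Wiener test for linear operators with continuous coefficients. Sufficient conditions for removability, in terms of Riesz capacities or of polar sets of auxiliary convex operators, were obtained in Labutin \cite{Lab00}, Harvey--Lawson \cite{HL} and Galise--Vitolo \cite{GV}. In Armstrong--Sirakov--Smart \cite{ASS} a fundamental solution was constructed for every positively homogeneous $F$. The work closest to ours is Lee--Lee \cite{LL}. There a capacity is attached to such an $F$ and used to give Wiener-type conditions for regularity, and its null sets are related to polar sets when $F$ is convex. This leaves the question whether convexity can be dispensed with, as it can for the $p$-Laplacian. To our knowledge the answer was not known even for Pucci's minimal operator.

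We answer this question for all uniformly elliptic, positively homogeneous $F$. Theorem~\ref{thm:polar} states that, if nonempty polar sets exist at all, each of the three stability properties above is equivalent to convexity of $\{F\le0\}$. Without convexity, two polar sets can together have almost the capacity of a ball, see Theorem~\ref{thm:example}. Since boundary regularity involves subsolutions as well as supersolutions, the outcome for Wiener's test is more rigid. By Theorem~\ref{thm:wiener}, a nontrivial test based on subadditive set functions exists only for the Laplace equation, up to a linear change of variables. The key steps are Lemma~\ref{lem:cell}, which isolates a failure of convexity in a periodic cell, and Lemma~\ref{lem:step}, which allows the resulting gain to be repeated. The idea of compounding a periodic defect over separated scales is taken from \cite{LMW,Wolff}. Concentrating a Hessian by one-dimensional oscillations is familiar from laminate constructions such as \cite{CFM}, and arrays of balls of critical radius from the homogenization of obstacles \cite{CL}.

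Section~\ref{sec:setup} contains the definitions and the statements. All proofs are given in Section~\ref{sec:proofs}.

\section{Setup and main results}\label{sec:setup}

Let $d\ge2$. We write $B_r(x)$ for open balls in $\R^d$, $B_r:=B_r(0)$, and $|X|$ for the operator norm of a matrix. Throughout, $F$ is a real function on the symmetric $d\times d$ matrices such that, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:F}
F(tX)=tF(X),\qquad \lambda\tr Y\le F(X+Y)-F(X)\le\Lambda\tr Y
\end{equation}
for all $X$, all $t\ge0$ and all $Y\ge0$. Then $F$ is Lipschitz continuous and $F(X+Y)\ge F(X)+\M(Y)$ for all $X,Y$, where
\[\M(Y):=\lambda\tr Y^+-\Lambda\tr Y^-\]
is Pucci's minimal operator, which is superadditive. The dual operator $\tilde F(X):=-F(-X)$ also satisfies \eqref{eq:F}.

A \emph{supersolution} on an open set $\Omega$ is a lower semicontinuous function $v\colon\Omega\to(-\infty,+\infty]$, not identically $+\infty$ on any component, such that $F(D^2\varphi(x))\le0$ whenever $\varphi$ is $C^2$ and $v-\varphi$ has a finite local minimum at $x$. We call $v$ \emph{strict} on an open set if it is smooth and $F(D^2v)<0$ there. A function $w$ is a \emph{subsolution} if $-w$ is a supersolution for $\tilde F$, and a \emph{solution} if it is both a sub- and a supersolution.

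\begin{definition}\label{def:polar}
A set $E\subset\R^d$ is \emph{polar} if some supersolution on $\R^d$ equals $+\infty$ on $E$. It is \emph{thin} at $0$ if some supersolution $v$ on a neighbourhood of $0$ satisfies
\[v(0)<\liminf_{E\setminus\{0\}\ni x\to0}v(x),\]
where the right side is $+\infty$ if $E$ does not accumulate at $0$. The \emph{capacity} of $E\subset B_2$ is
\[\capa(E):=\inf\{v(3e_1): v\ge0\text{ is a supersolution on }B_4\text{ and }v\ge1\text{ on }E\}.\]
\end{definition}

We use the following result of Armstrong--Sirakov--Smart \cite{ASS}. There are a unique number $\alpha=\alpha(F)>-1$ and a continuous solution $\Phi$ on $\R^d\setminus\{0\}$ such that, for all $t>0$ and $x\neq0$,
\begin{equation}\label{eq:Phi}
\begin{cases}
\Phi(tx)=t^{-\alpha}\Phi(x)\ \text{ and }\ \alpha\Phi(x)>0&\text{if }\alpha\ne0,\\
\Phi(tx)=\Phi(x)-\log t&\text{if }\alpha=0.
\end{cases}
\end{equation}

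\begin{remark}\label{rem:alpha}
Nonempty polar sets exist if and only if $\alpha(F)\ge0$, see Lemma~\ref{lem:points}. This holds if $\Lambda\le(d-1)\lambda$, because then $-\log|x|$ is a supersolution. It also holds if $F$ is concave, because then $F$ lies below a linear elliptic operator, whose fundamental solution is a supersolution.
\end{remark}

Our first result characterizes the operators whose exceptional sets can be added.

\begin{theorem}\label{thm:polar}
Assume that $\alpha(F)\ge0$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item The cone $\{F\le0\}$ is convex.
\item The capacity is countably subadditive.
\item There is $C<\infty$ such that $\capa(A_1\cup A_2)\le C(\capa(A_1)+\capa(A_2))$ for all compact $A_1,A_2\subset B_2$.
\item Every countable union of polar sets is polar.
\item Every union of two polar sets is polar.
\item Every union of two sets which are thin at $0$ is thin at $0$.
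\end{enumerate}
\end{theorem}

In the nonconvex case, (iii) and (v) fail in the following strong form.

\begin{theorem}\label{thm:example}
Assume that $\alpha(F)\ge0$ and that $\{F\le0\}$ is not convex. Let $\eps\in(0,1)$.
\begin{enumerate}[(a)]
\item There are compact sets $A_1,A_2\subset B_2$ such that
\[\capa(A_1)\le\eps,\qquad\capa(A_2)\le\eps,\qquad\capa(A_1\cup A_2)\ge(1-\eps)\capa(\overline B_1)>0.\]
\item Let $K_0$ be a nonempty compact subset of a bounded open set $G$. There is a compact set $K\subset G$, which is the union of two polar $G_\delta$ sets, such that every supersolution $v\ge0$ on $G$ with $v\ge1$ on $K$ satisfies $v\ge1-\eps$ on $K_0$. If $K_0$ is a closed ball, then $K$ is not polar.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:example} applies to the concave operator $\M$ whenever $\lambda<\Lambda$. Indeed, $\M$ vanishes at $\diag(\Lambda,-\lambda,0,\dots,0)$ and $\diag(-\lambda,\Lambda,0,\dots,0)$ and is positive at their sum. Hence its polar sets are not the null sets of a Riesz capacity, of a Hausdorff measure, or of any other outer measure.
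\end{remark}

We turn to the Dirichlet problem. Let $\Omega$ be bounded and open, and let $g\in C(\partial\Omega)$. The lower Perron solution $\underline Hg$ is the supremum of all bounded subsolutions $w$ on $\Omega$ with $\limsup_{x\to y}w(x)\le g(y)$ for all $y\in\partial\Omega$. The upper Perron solution $\overline Hg$ is defined symmetrically. A point $y\in\partial\Omega$ is \emph{regular} if $\underline Hg$ and $\overline Hg$ tend to $g(y)$ at $y$ for every $g$.

\begin{definition}\label{def:test}
A \emph{subadditive Wiener test} for $F$ is a sequence of $[0,\infty]$-valued functions $c_k$ on the closed subsets of $\R^d$ such that
\[c_k(A_1\cup A_2)\le C\big(c_k(A_1)+c_k(A_2)\big)\]
with $C$ independent of $k,A_1,A_2$, and such that for every bounded open $\Omega$ with $0\in\partial\Omega$,
\[0\text{ is regular for }\Omega\quad\Longleftrightarrow\quad\sum_{k}c_k(\R^d\setminus\Omega)=\infty.\]
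\end{definition}

The definition allows arbitrary weights, localization to balls or annuli, and a fixed positive power. It therefore covers the classical test, where
\begin{equation}\label{eq:classical}
c_k(A)=2^{k(d-2)}\operatorname{Cap}\big(A\cap\overline B_{2^{-k}},B_{2^{1-k}}\big)
\end{equation}
and $\operatorname{Cap}$ is the Dirichlet capacity of a condenser, as well as the test for the $p$-Laplacian in \cite{KM}.

\begin{theorem}\label{thm:wiener}
If $\alpha(F)<0$ and $\alpha(\tilde F)<0$, then every boundary point of every bounded open set is regular. In all other cases the following are equivalent.
\begin{enumerate}[(i)]
\item The equation is linear, that is, $\{F=0\}$ is a hyperplane.
\item There is a subadditive Wiener test for $F$.
\item If $0$ is an irregular boundary point of $\Omega_1$ and of $\Omega_2$, and $0\in\partial(\Omega_1\cap\Omega_2)$, then $0$ is irregular for $\Omega_1\cap\Omega_2$.
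\end{enumerate}
Moreover, if $F$ is convex or concave and the equation is not linear, there are uncountably many bounded open sets such that $0$ is an irregular boundary point of each of them and a regular boundary point of the intersection of any two.
\end{theorem}

\begin{remark}
The last statement covers Pucci's equations and all other nonlinear Bellman equations satisfying \eqref{eq:F}. For these it also rules out tests which ask for the divergence of finitely or countably many series as in Definition~\ref{def:test}, since one and the same series would converge for two of the sets. There is no conflict with criteria formulated in terms of the capacity of $F$ itself, as in \cite{LL}. The theorem shows that such a capacity cannot be replaced by a subadditive one.
\end{remark}

\begin{remark}
It matters that $F$ does not depend on the gradient. After division by $|Du|^{p-2}$ the $p$-Laplace equation is uniformly elliptic and positively homogeneous, and it does have a subadditive Wiener test.
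\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Properties of supersolutions}
Besides \eqref{eq:Phi}, we need three standard facts on viscosity solutions, see \cite{CC,CIL,IL}.

\emph{Stability.} Being a supersolution is a local property. It is preserved by translations, dilations, multiplication by positive constants, addition of affine functions, finite minima, and increasing limits which are not identically $+\infty$ on a component. The upper semicontinuous envelope of the supremum of a family of subsolutions which is bounded above is a subsolution.

\emph{Comparison.} Let $w$ be a bounded subsolution and $v$ a supersolution which is bounded below, on a bounded open set. If $\limsup w\le\liminf v$ at every boundary point, then $w\le v$.

\emph{Existence.} On a bounded open set with smooth boundary, every continuous boundary function extends to a solution which is continuous up to the boundary.

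All our statements depend only on the sign of $F$, and this allows a normalization. Let $P:=e_1\otimes e_1$ and let $F_0(X)$ be the unique number $t$ with $F(X-tP)=0$. Then $F_0$ is positively homogeneous and has the same sign as $F$. If $F(X-tP)=0$, $Y\ge0$ and $s\ge0$, then
\[\lambda\tr Y-\Lambda s\le F(X+Y-(t+s)P)\le\Lambda\tr Y-\lambda s.\]
So $F_0$ satisfies \eqref{eq:F} with constants $\lambda/\Lambda$ and $\Lambda/\lambda$. Replacing $F$ by $F_0$ and renaming the constants, we assume from now on that
\begin{equation}\label{eq:norm}
F(X+tP)=F(X)+t\qquad\text{for all }X\text{ and all }t\in\R.
\end{equation}
The same identity then holds for $\tilde F$. As $X-F(X)P\in\{F=0\}$, the cone $\{F\le0\}$ is now convex if and only if $F$ is subadditive, that is, convex. Likewise, $\{F=0\}$ is a hyperplane if and only if $F$ is linear.

Fix $\gamma$ with $\lambda(2\gamma-1)>\Lambda(d-1)$. Since $D^2e^{-\gamma|x|^2}=2\gamma e^{-\gamma|x|^2}(2\gamma\,x\otimes x-I)$, we have
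\begin{equation}\label{eq:gauss}
\M\big(D^2e^{-\gamma|x|^2}\big)>0\qquad\text{for }|x|\ge1.
\end{equation}

\begin{lemma}\label{lem:points}
A closed ball of positive radius is not polar. A point is polar if and only if $\alpha\ge0$.
\end{lemma}

\begin{proof}
If $\alpha\ge0$, then $\Phi$ with $\Phi(0):=+\infty$ is a supersolution on $\R^d$. Now let $E=\overline B_1$, or let $E=\{0\}$ and $\alpha<0$. Suppose that a supersolution $v$ on $\R^d$ is infinite on $E$. For $R>1$ let $m\in\R$ be a lower bound of $v$ on $\overline B_R$, and let $\mu_R:=\max_{\partial B_R}\Phi$. Comparison gives $v\ge m+t(\Phi-\mu_R)$ on $B_R\setminus E$ for every $t>0$. By \eqref{eq:Phi}, each $x\ne0$ satisfies $\Phi(x)>\mu_R$ for large $R$. Hence $v\equiv+\infty$, a contradiction.
\end{proof}

For $\alpha\ge0$ and $r\in(0,1)$ put $\Gamma(r):=r^{-\alpha}$ if $\alpha>0$ and $\Gamma(r):=\log(1/r)$ if $\alpha=0$. By \eqref{eq:Phi}, $\Phi$ decreases along rays and $\Phi(x)$ is comparable to $\Gamma(|x|)$ near $0$.

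\begin{lemma}\label{lem:poles}
Assume that $\alpha\ge0$.
\begin{enumerate}[(a)]
\item There are $L>2$ and $c_1,r_1>0$ such that, for $r\le r_1$, every supersolution $v\ge0$ on $B_L$ with $v\ge1$ on $\overline B_r$ satisfies $v\ge c_1/\Gamma(r)$ on $B_2$.
\item For every $s>0$ there are $t_s>0$ and a supersolution $\Psi_s$ on $\R^d$, continuous on $\R^d\setminus\{0\}$, such that $\Psi_s=-|x|^2$ outside a compact subset of $B_s$, $\Psi_s\ge-s^2$ on $B_s$, and $\Psi_s=t_s\Phi-s^2/2$ on $B_{s/2}$.
\item For every $R\ge2$ there are $c_2,r_2>0$ with the following property. Let $U\in C^\infty(B_1)$ satisfy
\[U(0)=0,\qquad DU(0)=0,\qquad F(D^2U)\le-1,\qquad|D^2U|\le R,\]
and let $r\le r_2$. Then there is a continuous supersolution $\hat U\ge-R$ on $B_1$ which equals $U$ outside a compact subset of $B_1$ and equals $c_2\Gamma(r)-|x|^2$ on $B_{2r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $L$ so large that $\mu:=\max_{\partial B_L}\Phi<\min_{\partial B_2}\Phi$. By comparison,
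\[v\ge\frac{\Phi-\mu}{\max_{\partial B_r}\Phi-\mu}\qquad\text{on }B_L\setminus\overline B_r.\]
The numerator is bounded below by a positive constant on $B_2$, and the denominator is $O(\Gamma(r))$. On $\overline B_r$ the claim is trivial for small $r$.

(b) Choose $t_s$ with $t_s|\Phi|<s^2/4$ on the annulus $\{s/2\le|x|\le s\}$. On this annulus put $\Psi_s:=\min\{t_s\Phi-s^2/2,-|x|^2\}$. The minimum equals the first function near the inner sphere and the second near the outer sphere. Extend it by the first function inside and by the second outside. The lower bound holds on the annulus, and on $B_{s/2}$ because $\Phi$ decreases along rays.

(c) Fix a smooth $\eta_*\colon\R\to[0,1]$ which equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. For $\tau\in(0,1)$ put $\eta(x):=\eta_*(\tau\log|x|)$ and
\[V:=U-\eta\,(U+|x|^2).\]
We have $|x||D\eta|+|x|^2|D^2\eta|\le C\tau$. The function $U+|x|^2$ is bounded in absolute value by $R|x|^2$, and its gradient by $2R|x|$. Therefore $D^2V=(1-\eta)D^2U-2\eta I+O(R\tau)$, and
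\[F(D^2V)\le-(1-\eta)-2d\lambda\eta+CR\tau<0\]
if $\tau$ is small, depending only on $R$ and $F$. Moreover $V\ge-R$, and $V=-|x|^2$ on $B_s$ for $s:=e^{-2/\tau}$. Replacing $V$ by $\Psi_s$ on $B_s$ gives a supersolution $W\ge-R$. There are $c_2,r_2>0$, depending only on $R$ and $F$, such that $W\ge c_2\Gamma(r)\ge R+1$ on $B_{2r}$ for all $r\le r_2$. Since $|U|\le R$, the function $\hat U:=\min\{W,c_2\Gamma(r)-|x|^2\}$ has the required properties.
\end{proof}

\subsection{Amplifying a failure of convexity}
In this subsection $F$ is not convex, and the sign of $\alpha$ plays no role. Two quadratic polynomials witness the failure of convexity, but cutting them off may cost more than they gain. In the next lemma this cost is removed by adding to both a large common Hessian at which $F$ is differentiable.

\begin{lemma}\label{lem:cell}
There are $\kappa\in[1/2,1)$ and smooth $8\mathbb Z^d$-periodic functions $\varphi_0,\varphi_1,\varphi_2$ such that $g_i:=F(D^2\varphi_i)$ satisfy $|g_i|\le1/8$ and
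\begin{equation}\label{eq:gain}
1-g_0<\kappa\sqrt{(1-g_1)(1-g_2)}\qquad\text{on }\R^d.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find smooth periodic functions with $2g_0>g_1+g_2$. Indeed, then
\[\sqrt{(1-tg_1)(1-tg_2)}=1-\tfrac t2(g_1+g_2)+O(t^2)>1-tg_0\]
for small $t>0$, and by periodicity the functions $t\varphi_i$ satisfy the claim for some $\kappa<1$.

Let $Q_t:=[-t,t]^d$. We work on $Q_4$ and extend periodically. As $F$ is not subadditive, there are matrices with $F(X_1+X_2)-F(X_1)-F(X_2)=1$. By Rademacher's theorem $F$ is differentiable at some matrix $T$. For $i=1,2$ fix a smooth $p_i$, supported in the interior of $Q_3$, with $p_i(y)=\frac12y\cdot X_iy$ on $Q_1$. For $\delta\in(0,1)$, to be chosen below, let $\zeta$ be smooth and supported in the interior of $Q_4$, with $\zeta=0$ on $Q_1$ and $\zeta(y)=\frac12y\cdot Ty$ on $Q_3\setminus Q_{1+\delta}$. For $n\in\mathbb N$ put
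\[\varphi_i:=p_i+n\zeta\quad(i=1,2),\qquad J:=F(D^2\varphi_1+D^2\varphi_2)-F(D^2\varphi_1)-F(D^2\varphi_2).\]
Then $J=1$ on $Q_1$ and $J=0$ on $Q_4\setminus Q_3$. Since $F$ is Lipschitz and $F(2Z)=2F(Z)$, we have $|J|\le C_0$ with $C_0$ independent of $\delta$ and $n$. As $n\to\infty$,
\[F(nT+Y)=nF(T+Y/n)=nF(T)+DF(T)Y+o(1)\]
uniformly for bounded $Y$. Hence $J\to0$ uniformly on $Q_3\setminus Q_{1+\delta}$.

Two correctors spread the gain on $Q_1$ over the whole cell. First, let
\[\chi_1(y):=\tau\sum_{k\in\mathbb Z^d}e^{-\gamma|y-8k|^2},\]
with $\tau>0$ so small that $\M(D^2\chi_1)\ge-1/2$. By \eqref{eq:gauss} and superadditivity, $\M(D^2\chi_1)>0$ on the closure of $Q_4\setminus Q_1$. So there is $c>0$, independent of $\delta$ and $n$, with
\[\M(D^2\chi_1)\ge c-1_{Q_1}\qquad\text{on }Q_4.\]
Second, if $\delta$ is small, there is a smooth $8$-periodic function on $\R$ with mean zero which is at least $-c/(3d\Lambda)$ everywhere and at least $C_0/\lambda$ on $\{1\le|s|\le1+\delta\}$. Fix such a $\delta$, write this function as $\psi''$ with $\psi$ periodic, and put $\chi_2(y):=\sum_j\psi(y_j)$. Then
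\[\M(D^2\chi_2)\ge C_01_{Q_{1+\delta}\setminus Q_1}-c/3\qquad\text{on }Q_4.\]
Finally fix $n$ so large that $J\ge1_{Q_1}-C_01_{Q_{1+\delta}\setminus Q_1}-c/3$ on $Q_4$. For $\varphi_0:=\frac12(\varphi_1+\varphi_2+\chi_1+\chi_2)$ we obtain
\[2g_0-g_1-g_2\ge J+\M(D^2\chi_1)+\M(D^2\chi_2)\ge c/3.\qedhere\]
\end{proof}

Fix $\kappa$ and $\varphi_i$ as in Lemma~\ref{lem:cell}, and put $C_*:=2(2+\max_i\sup|D^2\varphi_i|)$. Let $G$ be bounded and open, and let $\theta>0$. We call smooth functions $(u_0,u_1,u_2)$ on $G$ a \emph{$\theta$-triple} if the sources $f_i:=-F(D^2u_i)$ satisfy
\[f_1>0,\qquad f_2>0,\qquad f_0<\theta\sqrt{f_1f_2}\qquad\text{on }G,\]
and $S:=\{x\in G:f_0(x)\ge0\}$ is compact.

The next lemma improves $\theta$ by the factor $\kappa$, whatever the triple. By \eqref{eq:norm} the sources can be moved into thin slabs without loss. In these slabs the old Hessians are negligible, and \eqref{eq:gain} can be applied.

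\begin{lemma}\label{lem:step}
For every $\theta$-triple $(u_i)$ and every $\delta>0$ there is a $\kappa\theta$-triple $(u_i')$ such that $u_i'-u_i\in C_c^\infty(G)$ and $|u_i'-u_i|\le\delta$. Moreover, its sources $f_i'$ satisfy
\begin{equation}\label{eq:hess}
|D^2u_i'|\le C_*f_i'\quad(i=1,2),\qquad|D^2u_0'|\le C_*\theta\sqrt{f_1'f_2'}\qquad\text{on }S':=\{f_0'\ge0\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $S$ is compact, there are smooth functions $a_1,a_2$ on $G$ with
\[0<a_i<f_i\quad(i=1,2),\qquad a_0:=\theta\sqrt{a_1a_2}>f_0.\]
Choose $\eta_0,\eta,\eta_1\in C_c^\infty(G)$ with values in $[0,1]$ such that $\eta_0=1$ on $S$, $\eta=1$ on $\supp\eta_0$, and $\eta_1=1$ on $\supp\eta$. Note that $f_0-a_0\eta_0<0$ on all of $G$.

For small $m>0$ choose smooth $1$-periodic functions $\rho_0,\rho,\rho_1\colon\R\to[0,1]$ such that $\rho=1$ on $\supp\rho_0$, $\rho_1=1$ on $\supp\rho$, and
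\[m_1:=\int_0^1\rho_1=m,\qquad m_0:=\int_0^1\rho_0\ge\frac m{1+m}.\]
Put $\eta_2:=\eta_1$, $\rho_2:=\rho_1$ and $m_2:=m$. Let $\sigma_i$ be periodic with $\sigma_i''=1-\rho_i/m_i$. For $N\in\mathbb N$ define $\xi(x):=\eta(x)\rho(Nx_1)$ and
\[u_i':=u_i+N^{-2}a_i\eta_i\,\sigma_i(Nx_1)+N^{-4}\frac{a_i}m\,\xi\,\varphi_i(N^2x),\qquad i=0,1,2.\]
We take first $m$ small and then $N$ large. Nothing changes outside the compact set $\supp\eta_1$, and $u_i'\to u_i$ uniformly as $N\to\infty$. Below, $\rho_i$ is evaluated at $Nx_1$, while $D^2\varphi_i$ and $g_i$ are evaluated at $N^2x$. For fixed $m$ we have, uniformly on $\supp\eta_1$,
\begin{equation}\label{eq:expand}
D^2u_i'=D^2u_i+a_i\eta_i\Big(1-\frac{\rho_i}{m_i}\Big)P+\frac{a_i}m\,\xi\,D^2\varphi_i+O(1/N).
\end{equation}
By the choice of the cutoffs, $\eta_0\rho_0=0$ where $\xi<1$, and $\eta_1=\rho_1=1$ where $\xi>0$.

Consider first the points of $\supp\eta_1$ where $\xi=0$. There \eqref{eq:norm} and \eqref{eq:expand} give, for large $N$,
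\[f_i'\ge f_i-a_i+O(1/N)>0\quad(i=1,2),\qquad f_0'=f_0-a_0\eta_0+O(1/N)<0.\]
So the inequalities required of a $\kappa\theta$-triple hold at these points, as they do outside $\supp\eta_1$. It also follows that $S'\subset\{\xi>0\}\subset\supp\eta$, so $S'$ is compact.

Now consider the points where $\xi>0$. Put $\beta_1=\beta_2:=1$ and $\beta_0:=\eta_0\rho_0m/m_0\in[0,1+m]$. By \eqref{eq:expand} and \eqref{eq:norm},
\begin{equation}\label{eq:slab}
\frac m{a_i}D^2u_i'=-\beta_iP+\xi D^2\varphi_i+o(1),\qquad\frac m{a_i}f_i'=\beta_i-\xi g_i+o(1),
\end{equation}
where the errors are uniformly as small as we wish if $m$ is small and then $N$ is large. For $i=1,2$ we have $1-\xi g_i\ge7/8$, hence $f_i'\ge a_i/(2m)$. We claim that
\[\kappa\sqrt{(1-\xi g_1)(1-\xi g_2)}-(\beta_0-\xi g_0)\]
is bounded below by a positive constant independent of $N$ and of small $m$. Where $\xi=1$, this follows from \eqref{eq:gain}, periodicity and $\beta_0\le1+m$. Where $\xi<1$, we have $\beta_0=0$, and the expression is at least $7/16-1/8$. Therefore \eqref{eq:slab} yields
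\[f_0'<\kappa\frac{a_0}{\sqrt{a_1a_2}}\sqrt{f_1'f_2'}=\kappa\theta\sqrt{f_1'f_2'}.\]
Finally, \eqref{eq:slab} gives $|D^2u_i'|\le C_*a_i/(2m)$ for $i=0,1,2$. Together with $f_i'\ge a_i/(2m)$ for $i=1,2$, this implies \eqref{eq:hess}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:polar} and Theorem~\ref{thm:example}}
We now pass from sources to sets. The sources $f_1,f_2$ pay for high peaks of two supersolutions on an array of small balls. Since $f_0$ is much smaller, the same balls force any nonnegative supersolution which is at least $1$ on them to stay above $u_0$.

\begin{proposition}\label{prop:key}
Assume that $\alpha\ge0$ and that $F$ is not convex. Let $K$ be a nonempty compact subset of a bounded open set $G$, let $M>0$ and $\eps\in(0,1)$, and let $u_1,u_2$ be continuous supersolutions on $\R^d$ which are strict on $G$. Then there are continuous supersolutions $\hat u_1,\hat u_2$ on $\R^d$, an open set $\hat G\Subset G$ of Lebesgue measure at most $\eps$, and a finite union $\hat K\subset\hat G$ of disjoint closed balls such that
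\begin{enumerate}[(i)]
\item $\hat u_i=u_i$ outside a compact subset of $G$, and $\hat u_i\ge u_i-\eps$ on $\R^d$;
\item $\hat u_1$ and $\hat u_2$ are strict on $\hat G$, and $\max\{\hat u_1,\hat u_2\}\ge M$ on $\hat G$;
\item every supersolution $v\ge0$ on $G$ with $v\ge1$ on $\hat K$ satisfies $v\ge1-\eps$ on $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Amplification.} Let $L,c_1,c_2$ be the constants of Lemma~\ref{lem:poles}, with $R:=4C_*$ in part (c). Put $\delta:=\eps/4$. Choose $H>0$ and then $\theta>0$ such that
\begin{equation}\label{eq:choice}
\tfrac12c_2H\ge M+2+\sup_G(|u_1|+|u_2|),\qquad C_*\theta(L+2)^2H<c_1\delta.
\end{equation}
Take $\chi\in C_c^\infty(G)$ with $0\le\chi\le1$ and $\chi=1$ on $K$, and $\tau>0$ with $\tau|x|^2\le\delta$ on $G$. The function $u_0:=\chi+\tau|x|^2-3\delta$ satisfies $F(D^2u_0)>0$ outside $\supp\chi$. Hence $(u_0,u_1,u_2)$ is a $\theta_0$-triple for some $\theta_0$.

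Choose $n$ with $\kappa^{n-1}\theta_0\le\theta$ and apply Lemma~\ref{lem:step} $n$ times, each time with error $\delta/n$. We obtain a triple $(w_0,w_1,w_2)$ with $w_i-u_i\in C_c^\infty(G)$ and $|w_i-u_i|\le\delta$. In particular,
\begin{equation}\label{eq:w0}
\chi-\eps\le w_0\le\chi-\delta.
\end{equation}
From now on $f_i:=-F(D^2w_i)$, $f:=\sqrt{f_1f_2}$ and $S:=\{f_0\ge0\}$. By \eqref{eq:hess} and compactness of $S$, for all small $\ell>0$ and all $z\in S$ the ball $\overline B_{L\ell}(z)$ lies in $G$, and on this ball
\begin{equation}\label{eq:local}
F(D^2w_i)\le-\tfrac12f_i(z),\quad|D^2w_i|\le2C_*f_i(z)\quad(i=1,2),\qquad|D^2w_0|\le2C_*\theta f(z).
\end{equation}

\emph{Step 2: The balls.} Let $Z$ be a maximal subset of $S$ whose points have mutual distances at least $2\ell$. It is finite, the balls $B_\ell(z)$, $z\in Z$, are disjoint, and the balls $B_{2\ell}(z)$ cover $S$. Define $r_z$ by
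\begin{equation}\label{eq:radius}
\ell^2f(z)\Gamma(r_z)=H.
\end{equation}
As $f$ is bounded on $S$, we have $\max_zr_z\to0$ as $\ell\to0$. So for small $\ell$, Lemma~\ref{lem:poles} applies with $r=r_z$ for every $z\in Z$. Put
\[\hat K:=\bigcup_{z\in Z}\overline B_{r_z\ell}(z),\qquad\hat G:=\bigcup_{z\in Z}B_{2r_z\ell}(z).\]
The measure of $\hat G$ is at most $(2\max_zr_z)^d$ times that of $G$, and hence at most $\eps$ for small $\ell$.

\emph{Step 3: Proof of (i) and (ii).} For $i=1,2$ and $z\in Z$ write
\[w_i(z+\ell y)=w_i(z)+\ell Dw_i(z)\cdot y+\tfrac12\ell^2f_i(z)U(y),\qquad y\in B_1.\]
By \eqref{eq:local}, $U$ satisfies the assumptions of Lemma~\ref{lem:poles}(c). Define $\hat u_i$ on $B_\ell(z)$ by replacing $U$ with the function $\hat U$ obtained for $r=r_z$. Put $\hat u_i:=w_i$ on the rest of $G$ and $\hat u_i:=u_i$ outside $G$. This is a continuous supersolution, and $\hat u_i\ge w_i-R\ell^2\max_Sf_i$ on $G$. So (i) holds for small $\ell$.

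On $B_{2r_z\ell}(z)$ the function $\hat u_i$ is a strictly concave quadratic polynomial, and by \eqref{eq:radius}
\[\hat u_i=w_i(z)+\frac{c_2H}2\,\frac{f_i(z)}{f(z)}+O(\ell),\]
uniformly in $z$. At least one index $i\in\{1,2\}$ has $f_i(z)\ge f(z)$. So (ii) follows from \eqref{eq:choice} for small $\ell$.

\emph{Step 4: Proof of (iii).} Let $v$ be as in (iii). By \eqref{eq:w0} it suffices to show that $v\ge w_0$. Suppose this fails. The function $w_0-v$ is upper semicontinuous and negative outside $\supp\chi$, so it attains a maximum $\mu>0$ at some $x_0\in G$. Since $v$ is a supersolution, $F(D^2w_0(x_0))\le0$, that is, $x_0\in S$. Choose $z\in Z$ with $|x_0-z|<2\ell$.

Let $l$ be the first-order Taylor polynomial of $w_0-\mu$ at $x_0$, and let $e:=C_*\theta f(z)(L+2)^2\ell^2$. By \eqref{eq:local} we have $w_0-\mu\ge l-e$ on $B_{L\ell}(z)$. On this ball the supersolution $\bar v:=v-l+e$ therefore satisfies
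\[\bar v\ge v-w_0+\mu\ge0.\]
By \eqref{eq:w0} it follows that $\bar v\ge\delta$ on $\overline B_{r_z\ell}(z)$. Since $\bar v(x_0)=e$, Lemma~\ref{lem:poles}(a) applied to $\bar v(z+\ell\,\cdot)/\delta$ gives $e\ge c_1\delta/\Gamma(r_z)$. By \eqref{eq:radius} this means $C_*\theta(L+2)^2H\ge c_1\delta$, which contradicts \eqref{eq:choice}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:example}}]
(a) Comparison with $e^{-\gamma|x|^2}-e^{-16\gamma}$ on $B_4\setminus\overline B_1$ shows that $\capa(\overline B_1)>0$. Apply Proposition~\ref{prop:key} with $G=B_2$, $K=\overline B_1$, $u_1=u_2=-|x|^2$ and $M=8/\eps$. The compact sets $A_i:=\hat K\cap\{\hat u_i\ge M\}$ have union $\hat K$. The supersolution $(\hat u_i+17)/M$ is nonnegative on $B_4$, is at least $1$ on $A_i$, and equals $\eps$ at $3e_1$. So $\capa(A_i)\le\eps$. Property (iii) gives $\capa(\hat K)\ge(1-\eps)\capa(\overline B_1)$.

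(b) Start from $G_0:=G$, $K_0$ and $u_1^0=u_2^0:=-|x|^2$. For $n\ge1$ apply Proposition~\ref{prop:key} to $G_{n-1}$, $K_{n-1}$ and $u_i^{n-1}$, with $M=n$ and with $\eps_n:=2^{-n}\eps$ in place of $\eps$. Call the resulting objects $G_n$, $K_n$ and $u_i^n$, and put
\[K:=\bigcap_{n\ge1}\overline G_n=\bigcap_{n\ge1}G_n.\]
The sequence $u_i^n+\eps_1+\dots+\eps_n$ is increasing. Hence $u_i:=\lim_nu_i^n$ exists and is a supersolution on $\R^d$, because it equals $-|x|^2$ outside $G$. Since $u_i\ge u_i^n-1$ for all $n$, we have $\max\{u_1,u_2\}=+\infty$ on $K$. So $K$ is the union of the polar $G_\delta$ sets $K\cap\{u_i=+\infty\}$, $i=1,2$.

Let $v\ge0$ be a supersolution on $G$ with $v\ge1$ on $K$, and let $t\in(0,1)$. By compactness the open set $\{v>t\}$ contains $\overline G_n$, and hence $K_n$, for some $n$. Using (iii) for the steps $n,n-1,\dots,1$, we get
\[v\ge t\prod_{j\le n}(1-\eps_j)\ge t(1-\eps)\qquad\text{on }K_0.\]
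Now let $t\to1$. Finally, suppose that a supersolution $v$ on $\R^d$ is infinite on $K$. After adding a constant, $v\ge0$ on $G$. The bound just proved applies to $sv$ for every $s>0$, so $v=+\infty$ on $K_0$. By Lemma~\ref{lem:points} this is impossible if $K_0$ is a ball.
\end{proof}

To construct thin sets we use the proposition in a sequence of disjoint annuli. Assume again that $\alpha\ge0$ and that $F$ is not convex. Put $s_1:=1/8$, and choose $s_{k+1}\in(0,s_k/8)$ so small that
\begin{equation}\label{eq:lacunary}
\Psi_{s_k/2}\ge1\qquad\text{on }B_{2s_{k+1}}.
\end{equation}
Apply Proposition~\ref{prop:key} on $O_k:=\{s_k/2<|x|<2s_k\}$ with $K=\partial B_{s_k}$, $u_1=u_2=-|x|^2$, $M=1$, and $\eps_k:=s_k^{d+1}$ in place of $\eps$. Call the resulting set $\hat K_k$ and the resulting functions $\hat u_i^k$. For $\omega\in\{1,2\}^{\mathbb N}$ define
\begin{equation}\label{eq:Aomega}
A_\omega:=\{0\}\cup\bigcup_{k\ge1}\big(\hat K_k\cap\{\hat u^k_{\omega_k}\ge1\}\big).
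\end{equation}
This is a compact subset of $B_{1/4}$. It has Lebesgue density zero at $0$, since the measure of $A_\omega\cap B_r$ is $O(r^{d+1})$. If $\omega_k\ne\omega'_k$, then $A_\omega\cup A_{\omega'}\supset\hat K_k$. Let $v^n_\omega$ be the continuous supersolution which equals $\hat u^k_{\omega_k}$ on $O_k$ for $k\le n$ and equals $-|x|^2$ elsewhere.

\begin{lemma}\label{lem:thin}
Each $A_\omega$ is thin at $0$. If $\omega_k\ne\omega_k'$ for infinitely many $k$, then $A_\omega\cup A_{\omega'}$ is not thin at $0$.
\end{lemma}

\begin{proof}
The sequence $v_\omega^n+\eps_1+\dots+\eps_n$ is increasing. So $\lim_nv_\omega^n$ is a supersolution. It vanishes at $0$ and is at least $1$ on $A_\omega\setminus\{0\}$.

Suppose that $A:=A_\omega\cup A_{\omega'}$ is thin at $0$, and let $v$ be as in Definition~\ref{def:polar}. After multiplying by a positive constant and adding a constant, we have $v(0)=1/2$, and in a neighbourhood of $0$ we have $v\ge0$ everywhere and $v\ge1$ on $A\setminus\{0\}$. Take a large $k$ with $\hat K_k\subset A$. By Proposition~\ref{prop:key}(iii), $v\ge1-\eps_k$ on $\partial B_{s_k}$. Comparison with a constant gives $v(0)\ge1-\eps_k>1/2$, a contradiction.
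\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:polar}}]
Clearly (ii) implies (iii), and (iv) implies (v). If (i) fails, then (iii) and (v) fail by Theorem~\ref{thm:example}, and (vi) fails by Lemma~\ref{lem:thin}.

It remains to derive (ii), (iv) and (vi) from (i), which is the classical argument. A convex $F$ is a supremum of linear operators $X\mapsto\tr(aX)$ with $a$ positive definite. Thus $v$ is a supersolution if and only if $v(a^{1/2}\,\cdot)$ is superharmonic for each of these $a$. In particular, supersolutions are locally integrable and can be added. Summing almost optimal functions in the definition of capacity gives (ii), and adding the two functions in the definition of thinness gives (vi). For (iv), let $v_n$ be supersolutions on $\R^d$ with $v_n=+\infty$ on $E_n$. After adding constants and multiplying by positive constants, $v_n\ge0$ on $B_n$ and $\int_{B_1}v_n\le2^{-n}$. Then $\sum_nv_n$ is a supersolution which is infinite on $\bigcup_nE_n$.
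\end{proof}

\subsection{Proof of Theorem~\ref{thm:wiener}}
The usual proof that irregular points are points of thinness discards a polar set, and so relies on the additivity which has just been disproved. We work with barriers instead. Let $A$ be a closed set with $0\in\partial A$. We say that $A$ \emph{has $F$-barriers} if for all $r,\eps>0$ there is a subsolution $b$ on $\R^d\setminus A$ with
\[0\le b\le1,\qquad b=0\text{ outside }B_r,\qquad\liminf_{x\to0}b(x)\ge1-\eps.\]
This property depends only on the part of $A$ near $0$, and it passes to larger closed sets with $0$ on their boundary. If $\alpha(F)<0$, then every such $A$ has $F$-barriers, namely $b=(1+t\Phi)^+$ with $t$ large.

\begin{lemma}\label{lem:barrier}
Let $\Omega$ be bounded and open with $0\in\partial\Omega$. Then $0$ is regular if and only if $\R^d\setminus\Omega$ has both $F$-barriers and $\tilde F$-barriers.
\end{lemma}

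\begin{proof}
By comparison $\underline Hg\le\overline Hg$, and $-\overline Hg$ is the lower Perron solution for $\tilde F$ and $-g$. So it suffices to show that $F$-barriers exist if and only if
\begin{equation}\label{eq:lower}
\liminf_{x\to0}\underline Hg(x)\ge g(0)\qquad\text{for all }g\in C(\partial\Omega).
\end{equation}
Assume \eqref{eq:lower} and take $g(x)=1-|x|^2/r^2$. This is a supersolution, so $\underline Hg\le g$ on $\Omega$. The positive part of the upper semicontinuous envelope of $\underline Hg$ is then a barrier.

Conversely, given $g$ and $\eps$, choose $r$ with $g\ge g(0)-\eps$ on $\partial\Omega\cap\overline B_r$, and let $b$ be a barrier for $r$ and $\eps$. The function $\min g-\eps+(g(0)-\min g)\,b$ is admissible in the definition of $\underline Hg$. Letting $\eps\to0$ gives \eqref{eq:lower}.
\end{proof}

\begin{lemma}\label{lem:nobarrier}
Assume that $\alpha(F)\ge0$ and that $F$ is not convex. Then none of the sets $A_\omega$ in \eqref{eq:Aomega} has $F$-barriers. If $\omega_k\ne\omega'_k$ for infinitely many $k$, then $A_\omega\cup A_{\omega'}$ has $F$-barriers.
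\end{lemma}

\begin{proof}
Let $b$ be a subsolution on $\R^d\setminus A_\omega$ with $0\le b\le1$ and $b=0$ outside $B_{1/8}$. Fix $n$, and let $v$ be the supersolution obtained by replacing $v_\omega^n$ with $\Psi_{s_n/2}$ on $B_{s_n/2}$. Then $v\ge-1/4$ on $\overline B_{1/4}$. By \eqref{eq:lacunary} we have $v\ge1$ on all of $A_\omega$, including the origin. Comparison on $B_{1/4}\setminus A_\omega$ gives $b\le v+1/4$. The sphere $\partial B_{s_n/2}$ does not meet $A_\omega$, and $v\le0$ on it, so $b\le1/4$ there. As $n$ was arbitrary, $\liminf_{x\to0}b(x)\le1/4$. This proves the first claim.

For the second, take $k$ with $\hat K_k\subset A_\omega\cup A_{\omega'}$. The open set $B_{2s_k}\setminus\hat K_k$ has smooth boundary. Let $b_k$ be the continuous function on $\R^d$ which is a solution on this set, equals $1$ on $\hat K_k$, and vanishes outside $B_{2s_k}$. By comparison $0\le b_k\le1$. The supersolution inequality is automatic at a maximum point, and the subsolution inequality at a minimum point. Hence $b_k$ is a supersolution on $B_{2s_k}$ and a subsolution on $\R^d\setminus\hat K_k$. By Proposition~\ref{prop:key}(iii) we have $b_k\ge1-\eps_k$ on $\partial B_{s_k}$, and therefore on $B_{s_k}$. Since $k$ can be taken arbitrarily large, the functions $b_k$ are the required barriers.
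\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:wiener}}]
If both exponents are negative, barriers of both kinds always exist, and Lemma~\ref{lem:barrier} gives the first statement. Assume from now on that at least one exponent is nonnegative. By Remark~\ref{rem:alpha} this includes the case where $F$ is convex or concave.

If (i) holds, a linear change of variables reduces the equation to the Laplace equation. Wiener's criterion in the form \eqref{eq:classical}, which is the case $p=2$ of \cite{KM}, then gives (ii). Next, (ii) implies (iii), because the complement of $\Omega_1\cap\Omega_2$ is the union of the complements.

Suppose that (i) fails, so that $F$ and $\tilde F$ are not both convex. We show that (iii) fails. All compact sets below have density zero at $0$, so $0$ is a boundary point of the complement of any finite union of them.

Assume first that one of the two operators is convex. By symmetry let it be $\tilde F$. Then $F$ is concave and not convex, and $\alpha(F)\ge0$. Moreover $F\le\tilde F$, so every $F$-barrier is an $\tilde F$-barrier. By Lemma~\ref{lem:barrier} and Lemma~\ref{lem:nobarrier}, the origin is irregular for each $\Omega_\omega:=B_1\setminus A_\omega$, and it is regular for $\Omega_\omega\cap\Omega_{\omega'}$ whenever $\omega$ and $\omega'$ differ infinitely often. There are uncountably many sequences any two of which differ infinitely often. This disproves (iii) and proves the last statement of the theorem.

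Assume now that neither operator is convex. For each of the one or two operators with nonnegative exponent, take two sets from Lemma~\ref{lem:nobarrier} which have no barriers for that operator, while their union does. This gives compact sets $A_1,\dots,A_n$ with $n\in\{2,4\}$ such that $0$ is irregular for each $B_1\setminus A_j$. Their union has barriers for both operators, since barriers are automatic for an operator with negative exponent. Hence $0$ is regular for $\bigcap_j(B_1\setminus A_j)$. If (iii) held, applying it $n-1$ times would give the opposite conclusion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} S.~N. Armstrong, B.~Sirakov, and C.~K. Smart. Fundamental solutions of homogeneous fully nonlinear elliptic equations. \emph{Comm. Pure Appl. Math.}, 64:737--777, 2011.

\bibitem{Bauman} P.~Bauman. A Wiener test for nondivergence structure, second-order elliptic equations. \emph{Indiana Univ. Math. J.}, 34:825--844, 1985.

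\bibitem{BBK} A.~Bj\"orn, J.~Bj\"orn, and M.~Kim. Capacities, Wiener criteria and fine continuity for nonlocal nonlinear equations. arXiv:2608.24418, 2026.

\bibitem{CC} L.~A. Caffarelli and X.~Cabr\'e. \emph{Fully Nonlinear Elliptic Equations}. American Mathematical Society, 1995.

\bibitem{CL} L.~A. Caffarelli and K.-A. Lee. Viscosity method for homogenization of highly oscillating obstacles. \emph{Indiana Univ. Math. J.}, 57:1715--1741, 2008.

\bibitem{CFM} S.~Conti, D.~Faraco, and F.~Maggi. A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions. \emph{Arch. Ration. Mech. Anal.}, 175:287--300, 2005.

\bibitem{CIL} M.~G. Crandall, H.~Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27:1--67, 1992.

\bibitem{GV} G.~Galise and A.~Vitolo. Removable singularities for degenerate elliptic Pucci operators. arXiv:1609.05810, 2016.

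\bibitem{HL} F.~R. Harvey and H.~B. Lawson, Jr. Removable singularities for nonlinear subequations. \emph{Indiana Univ. Math. J.}, 63:1525--1552, 2014.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio. \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}. Oxford University Press, 1993.

\bibitem{IL} H.~Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations}, 83:26--78, 1990.

\bibitem{KM} T.~Kilpel\"ainen and J.~Mal\'y. The Wiener test and potential estimates for quasilinear elliptic equations. \emph{Acta Math.}, 172:137--161, 1994.

\bibitem{Lab00} D.~A. Labutin. Removable singularities for fully nonlinear elliptic equations. \emph{Arch. Ration. Mech. Anal.}, 155:201--214, 2000.

\bibitem{Lab02} D.~A. Labutin. Potential estimates for a class of fully nonlinear elliptic equations. \emph{Duke Math. J.}, 111:1--49, 2002.

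\bibitem{LL} K.-A. Lee and S.-C. Lee. The Wiener criterion for fully nonlinear elliptic equations. arXiv:2301.00960, 2023.

\bibitem{LSW} W.~Littman, G.~Stampacchia, and H.~F. Weinberger. Regular points for elliptic equations with discontinuous coefficients. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 17:43--77, 1963.

\bibitem{LMW} J.~G. Llorente, J.~J. Manfredi, and J.-M. Wu. $p$-harmonic measure is not additive on null sets. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 4:357--373, 2005.

\bibitem{Mazya} V.~G. Maz'ya. On the continuity at a boundary point of solutions of quasi-linear elliptic equations. \emph{Vestnik Leningrad. Univ.}, 25(13):42--55, 1970.

\bibitem{Miller} K.~Miller. Exceptional boundary points for the nondivergence equation which are regular for the Laplace equation---and vice-versa. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 22:315--330, 1968.

\bibitem{Wiener} N.~Wiener. The Dirichlet problem. \emph{J. Math. and Phys.}, 3:127--146, 1924.

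\bibitem{Wolff} T.~H. Wolff. Gap series constructions for the $p$-Laplacian. \emph{J. Anal. Math.}, 102:371--394, 2007.

\end{thebibliography}

\end{document}
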